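# Optimal quantum sensing of curvature on arbitrary surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a quantum particle of bounded energy on a closed surface, used to estimate a parameter of the geometry. Position measurements are known to be nearly optimal, in the sense of scaling, for the radius of a sphere or a cylinder. Here we treat every closed surface and every smooth deformation. In the high-energy limit we find the exact optimum over probes of both the quantum Fisher information and the Fisher information of position, in terms of the stretching of geodesics. Position extracts at least one quarter of the ultimate information, and this constant is sharp. If the Gaussian curvature never vanishes, it extracts all of it for long paths. For the overall size of any surface, position is asymptotically optimal uniformly in time.

## I. Introduction

A particle confined to a surface records the geometry of that surface in the phase of its wave function. This holds whether the motion is quantized intrinsically [1] or obtained from a confining potential [2–4]. One may therefore ask how precisely the geometry can be inferred from the particle, and whether it is enough to detect where the particle is. Quantum estimation theory [5–7] turns these questions into a comparison between the quantum Fisher information (QFI) and the Fisher information (FI) of a position measurement.

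Bonalda, Seveso and Paris [8] made this comparison for the radius $\lambda$ of a sphere and of a cylinder. They found that both quantities scale as $t^2/\lambda^6$ with the evolution time $t$, and evaluated their ratio for some two-level probes. Their analysis exploits explicit spectra, and leaves open both the best achievable ratio and the case of other geometries.

Several related results are available. The QFI for parameters of a spacetime metric has been expressed through the stress-energy tensor [9]. The QFI of a given wave packet has been approximated by the variance of a derivative of the classical action [10,11]. Optimal incident waves are known for scattering measurements with an external phase reference [12], and the positions of interfering atoms can saturate the QFI of a two-mode interferometer [13,14]. As far as we know, the joint problem of choosing the probe and reading out its position on a general surface has not been solved.

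In this paper we solve it at high energy, for any closed surface and any smooth deformation, with fixed external fields allowed. The optimal QFI is set by the spread of the stretching over all geodesics the particle can travel, Eq. (15). The optimal FI is set by the same spread over geodesics *with a common endpoint*, Eq. (18). Their ratio is thus a geometric quantity. It is never below $1/4$, and it tends to one for long paths if the curvature is everywhere positive or everywhere negative, Eq. (21). On a flat cylinder it can stay arbitrarily close to $1/4$.

Section II describes the model and Section III collects the estimation tools. In Section IV we obtain the ultimate precision, and in Section V that of position measurements. Section VI treats the size of a surface, the sphere and the cylinder, where more can be said at finite energy or at arbitrary times. Section VII contains our conclusions.

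## II. Schrödinger equation for a particle on a deformed surface

Let $\Sigma$ be a smooth, closed, connected surface. It carries a metric $g_\lambda$, a real vector potential $A_\lambda$ and a real scalar potential $V_\lambda$, all smooth in the point and in $\lambda$. In units $\hbar=2M=1$, with the charge absorbed in $A_\lambda$, the Hamiltonian is

$$
\mathcal H_\lambda=(-i\nabla-A_\lambda)^2_{g_\lambda}+V_\lambda . \tag{1}
$$

The potential may include the curvature term of Ref. [1] or the surface potential of Ref. [3], so both quantizations are covered. Positions are recorded in $\lambda$-independent coordinates, like the angles used in Ref. [8].

We work at a reference value $\lambda_0$, where all geometric quantities are evaluated. Multiplying wave functions by $(\det g_\lambda/\det g_{\lambda_0})^{1/4}$ places them in a single Hilbert space, in which $|\psi|^2$ is the position density. We write $\mathcal H=\mathcal H_{\lambda_0}$ and $\mathcal H'=\partial_\lambda\mathcal H_\lambda$. The letters $C,c$ denote positive constants that depend only on the family (1) and on $\lambda_0$.

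The deformation is described by the *strain*, a function of the unit tangent vector $v$:

$$
s(v)=\tfrac12\,\partial_\lambda g_\lambda(v,v). \tag{2}
$$

For a curve $\gamma$ of length $|\gamma|$, the integral $\int_\gamma s$ is the derivative of its length with respect to $\lambda$. The operator $\mathcal H'$ is symmetric and of second order, with principal symbol $\partial_\lambda|\xi|^2=-2s(\xi/|\xi|)\,|\xi|^2$.

## III. Quantum parameter estimation at bounded energy

Let $\Pi$ project on the eigenvalues of $\mathcal H$ not exceeding $E=k^2$, with $k\ge1$ and $\Pi\neq0$. The probe is prepared in the range of $\Pi$ and evolves for a time $t$. As usual in local estimation, the preparation may depend on $\lambda_0$ and $t$, but not on $\lambda$.

Since $U_t=e^{-it\mathcal H}$ commutes with $\Pi$, the evolved state $\psi$ may be any unit vector in the range of $\Pi$. Duhamel's formula gives [15,16]

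$$
\partial_\lambda\psi=-iG\psi,\qquad G=G_t=\int_0^t U_\tau\mathcal H'U_\tau^\dagger\,d\tau . \tag{3}
$$

By elliptic regularity, $U_\tau$ and $\Pi$ are uniformly bounded in each Sobolev norm $\|\cdot\|_n$, and

$$
\|Gu\|_n\le Ct\,\|u\|_{n+2},\qquad \|\Pi u\|_n\le Ck^n\|u\|\qquad(n\le3). \tag{4}
$$

The QFI and the FI of position are

$$
H=4\min_{\mu\in\mathbb R}\|(G-\mu)\psi\|^2,\qquad
F=4\int_{\psi\ne0}\frac{[\operatorname{Im}(\bar\psi\,G\psi)]^2}{|\psi|^2}. \tag{5}
$$

With $N$ repetitions, the variance of an unbiased estimator is at least $1/(NH)$ for any measurement, and at least $1/(NF)$ for position. We denote by $H^*$ and $F^*$ the suprema over probes, and call $R^*=F^*/H^*\le1$ the *efficiency* of position measurements. By convexity, mixed probes do not increase either supremum.

Subtracting a bounded real function $f(x)$ from $G$ does not change $F$. This gives a variational bound in the spirit of Ref. [17]:

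$$
F\le4\|(G-f)\psi\|^2 . \tag{6}
$$

Conversely, for any bounded real function $X(x)$, the Cauchy–Schwarz inequality gives

$$
F\ge\frac{(\partial_\lambda\langle X\rangle)^2}{\langle X^2\rangle},\qquad
\partial_\lambda\langle X\rangle=2\operatorname{Im}\langle X\psi|G\psi\rangle . \tag{7}
$$

By the Toeplitz–Hausdorff theorem, every density operator on the range of $\Pi$ has the same $\langle G\rangle$ and $\langle G^2\rangle$ as some pure state. Entanglement with an ancilla therefore cannot beat $H^*$, and the minimax theorem yields

$$
H^*=4\min_\mu\|(G-\mu)\Pi\|^2 . \tag{8}
$$

Finally, for fixed $\psi$, both $\sqrt H$ and $\sqrt F$ are seminorms of $G\psi$ bounded by $2\|G\psi\|$. Replacing $G$ by another generator $\tilde G$ thus changes the optima by

$$
|\delta\sqrt{H^*}|,\ |\delta\sqrt{F^*}|\ \le\ 2\|(G-\tilde G)\Pi\| . \tag{9}
$$

## IV. Sensing the curvature by arbitrary measurements

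### A. The generator at high energy

The largest distance the particle can travel classically is $\ell=2kt$. We first let $k\to\infty$ at fixed $\ell$, so that the wavelength is small compared with both the surface and the path. To each geodesic segment with $0\le|\gamma|\le\ell$ we assign

$$
W(\gamma)=\frac{|\gamma|}{\ell}\int_\gamma s . \tag{10}
$$

The prefactor is the speed needed to travel along $\gamma$, as a fraction of the maximal speed. Let $W_+(x)$ and $W_-(x)$ be the maximum and the minimum of $W$ over the segments ending at $x$. These functions are continuous, and we set

$$
D=\max_xW_+(x)-\min_xW_-(x),\qquad D_p=\max_x\,[W_+(x)-W_-(x)]. \tag{11}
$$

Put $h=1/k$. The principal symbol of $h^2\mathcal H$ is $|\xi|^2$, since the fixed potentials contribute only at lower order. Its Hamiltonian flow $\Phi_\sigma$ follows geodesics at speed $2|\xi|$. We use four standard facts of semiclassical analysis [18,19], where $b\in C_c^\infty(T^*\Sigma)$ and $\chi\in C_c^\infty(\mathbb R)$.

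1. If $B$ is a semiclassical differential operator with principal symbol $\beta$, then $B\chi(h^2\mathcal H)=\mathrm{Op}_h(\beta\,\chi(|\xi|^2))+O(h)$ in operator norm.
2. Egorov's theorem: $U_{h\sigma}\mathrm{Op}_h(b)U_{h\sigma}^\dagger=\mathrm{Op}_h(b\circ\Phi_{-\sigma})+O(h)$, uniformly for bounded $\sigma$.
3. $\limsup_{h\to0}\|\mathrm{Op}_h(b)\|\le\sup|b|$.
4. In normal coordinates $y$ centred at $x$, let $u=h^{-1/2}\varphi(y/\sqrt h)\,e^{i\xi\cdot y/h}$, with $\varphi\in C_c^\infty(\mathbb R^2)$ normalized. Then $\|\mathrm{Op}_h(b)u-b(x,\xi)u\|\to0$.

Substituting $\tau=h\sigma$ in Eq. (3) and applying facts 1 and 2, we obtain

$$
\frac Gk\,\chi(h^2\mathcal H)=\mathrm{Op}_h\big(a\,\chi(|\xi|^2)\big)+O(h),\qquad
a=\int_0^{\ell/2}(\partial_\lambda|\xi|^2)\circ\Phi_{-\sigma}\,d\sigma . \tag{12}
$$

Let $\gamma$ be the geodesic of length $\ell|\xi|$ that arrives at $x$ in the direction of $\xi$. Changing from $\sigma$ to arc length gives $a(x,\xi)=-|\xi|\int_\gamma s$. Hence $a=-W(\gamma)$ for $|\xi|\le1$. Up to normalization, this is the action derivative of Ref. [10].

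Choose $0\le\chi\le1$, equal to one on $[-1,1]$ and vanishing above $1+\delta$. Then $\chi(h^2\mathcal H)\Pi=\Pi$ for small $h$. Using facts 1 and 3 and letting $\delta\to0$, we find, for every smooth real $f$,

$$
\limsup_{k\to\infty}\|(G/k-f)\Pi\|\le\max_{|\xi|\le1}|a(x,\xi)-f(x)| . \tag{13}
$$

Next take a wave packet $u$ as in fact 4, with $|\xi|<1$. Choose $\chi$ supported in $(-1,1)$ with $\chi(|\xi|^2)=1$. The vector $w=\chi(h^2\mathcal H)u$ lies exactly in the range of $\Pi$, and

$$
\|w-u\|\to0,\qquad \|Gw/k-a(x,\xi)\,u\|\to0 . \tag{14}
$$

### B. The ultimate bound

Taking $f$ to be the midpoint of the range of $a$ on $|\xi|\le1$, Eqs. (8) and (13) give $\limsup H^*/k^2\le D^2$.

For the converse, take two distinct phase-space points with $|\xi_j|<1$, and let $a_1,a_2$ be the values of $a$ there. The corresponding packets are asymptotically orthogonal. By Eq. (14), the state $\psi\propto w_1+w_2$ has $H/k^2\to(a_1-a_2)^2$. Optimizing over the two points, we arrive at

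$$
\boxed{\ \lim_{k\to\infty}H^*/k^2=D(\ell)^2\ } \tag{15}
$$

for every closed surface, every deformation and every $\ell>0$.

Let us now consider long paths. The maximum of $\int_\gamma s$ over geodesics of length $r$ is subadditive in $r$, so its ratio to $r$ has a limit $s_+$. The minimum similarly defines $s_-$. It follows from Eq. (10) that

$$
\lim_{\ell\to\infty}D(\ell)/\ell=\Omega:=\max(s_+,0)-\min(s_-,0). \tag{16}
$$

The constant $\Omega$ does not depend on how points are labelled. Indeed, a $\lambda$-dependent relabelling generated by a vector field $Z$ changes $\int_\gamma s$ by boundary terms of size at most $2\max|Z|$.

The same constant bounds the precision at all longer times. Since $G_{t+t'}=G_t+U_tG_{t'}U_t^\dagger$, Eq. (8) shows that $\sqrt{H^*}$ is subadditive in time. With $t_0=\ell/2k$, and Eq. (4) for the leftover interval, we get

$$
\sqrt{H^*(t)}\le (t/t_0)\sqrt{H^*(t_0)}+Ct_0k^2 .
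$$

Divide by $tk^2$, apply Eq. (15), and then let $\ell\to\infty$. Whenever $k\to\infty$ and $kt\to\infty$, at any relative rate, we obtain in ordinary units

$$
\limsup\frac{\hbar^2H^*}{E^2t^2}\le4\Omega^2 . \tag{17}
$$

Equations (15) and (16) show that the bound is reached when $k\to\infty$ first.

## V. Sensing the curvature by position measurements

### A. The optimal Fisher information

In Eq. (6) we may subtract a function of position, and not just a constant. Let $f$ be a smooth uniform approximation of $-[W_+(x)+W_-(x)]/2$. Then Eq. (13) gives $\limsup F^*/k^2\le D_p^2$.

To attain this value, take two packets with the same centre $x$, the same envelope, and momenta $\xi_1\ne\xi_2$ of modulus less than one. They produce fringes with phase $\vartheta=(\xi_1-\xi_2)\cdot y/h$. By Eq. (14), the normalized state $\psi\propto w_1+w_2$ satisfies, up to errors that vanish in $L^1$,

$$
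|\psi|^2=|u_1|^2(1+\cos\vartheta),\qquad
\frac2k\operatorname{Im}(\bar\psi\,G\psi)=(a_1-a_2)\,|u_1|^2\sin\vartheta .
$$

We apply Eq. (7) with $X=\sin\vartheta/(1+\epsilon+\cos\vartheta)$ inside the chart and $X=0$ outside. For fixed $\epsilon>0$ this function is bounded, so the errors are harmless.

The fringe spacing is of order $h$ and the envelope has width $\sqrt h$. By the Riemann–Lebesgue lemma, periodic functions of $\vartheta$ may therefore be replaced by their means. Define

$$
m_\epsilon=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,\frac{\sin^2\vartheta}{1+\epsilon+\cos\vartheta}.
$$

Then $\partial_\lambda\langle X\rangle/k\to(a_1-a_2)m_\epsilon$. Since $X^2(1+\cos\vartheta)\le X\sin\vartheta$, we also have $\lim\langle X^2\rangle\le m_\epsilon$. Hence $\liminf F/k^2\ge m_\epsilon(a_1-a_2)^2$.

As $\epsilon\to0$, $m_\epsilon$ tends to the mean of $1-\cos\vartheta$, which is one. Optimizing over $x,\xi_1,\xi_2$, we conclude that

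$$
\boxed{\ \lim_{k\to\infty}F^*/k^2=D_p(\ell)^2\ } \tag{18}
$$

under the same hypotheses as Eq. (15). The optimal probe is an interferometer whose arms are two geodesics arriving at the same point.

A particle at rest has $W=0$ and can be placed anywhere. Thus $W_+(x)\ge0\ge W_-(x)$ for every $x$, and $D_p\ge\max(\max W_+,-\min W_-)\ge D/2$. Unless $s$ vanishes identically we have $D>0$, and therefore

$$
\lim_{k\to\infty}R^*=\frac{D_p^2}{D^2}\ge\frac14 . \tag{19}
$$

If $s$ does not change sign, one of $W_\pm$ vanishes identically and the limit equals one. Position is then asymptotically optimal on any surface.

For a general strain, the most stretched and the most compressed geodesics need not meet. We now show that nonzero curvature brings them together at bounded cost. Let $\gamma_+$ and $\gamma_-$ be segments that maximize and minimize $W$. We shall use a simple consequence of Eq. (10): if a segment is replaced by another admissible one, changing its length by at most $L$ and $\int_\gamma s$ by at most $L'$, then $W$ changes by at most $L'+L\max|s|$.

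### B. Surfaces of positive curvature

Let the Gaussian curvature satisfy $K>0$ everywhere. We need a length $L_0$ such that any two geodesic segments of length $L_0$ intersect. This is a finite-length version of Frankel's theorem [20], and we include a proof based on his argument.

Suppose that no such length exists. Then there are disjoint unit-speed geodesics $\alpha_n,\beta_n$ on $[-n,n]$, and we may assume that their tangent vectors at $0$ converge. Let $\Lambda_1,\Lambda_2$ be the closures of the orbits of the two limits in the unit tangent bundle.

The projections of $\Lambda_1$ and $\Lambda_2$ to $\Sigma$ must meet. Otherwise, join them by a shortest segment. Through each endpoint passes a complete geodesic lying in the corresponding projection, and by the first variation formula it is orthogonal to the segment. Displacing the segment along its parallel unit normal keeps the endpoints on these geodesics. The second variation of the length is $-\int K<0$, which contradicts minimality.

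There are thus vectors $v_1\in\Lambda_1$ and $v_2\in\Lambda_2$ at the same point. After shifting the parameters and passing to a diagonal subsequence, $\alpha_n$ and $\beta_n$ are defined on intervals exhausting $\mathbb R$, with tangent vectors at $0$ tending to $v_1$ and $v_2$. If $v_1\ne\pm v_2$, the limiting geodesics cross transversally. Then $\alpha_n$ and $\beta_n$ also cross for large $n$, a contradiction.

If $v_1=\pm v_2$, both sequences approach the same geodesic. Fix $L$ with $2L>\pi/\sqrt{\min K}$, and lift them to Fermi coordinates $(\sigma,y)$ along that geodesic. Over $[-L,L]$ they are graphs tending to zero in $C^1$. They solve the same equation $y''=f(\sigma,y,y')$, whose linearization at $y=0$ is the Jacobi equation $y''+Ky=0$. Their difference $\delta_n$ therefore obeys

$$
\delta_n''+p_n\delta_n'+q_n\delta_n=0,\qquad p_n\to0,\quad q_n\to K
$$

with uniform convergence. After normalizing the initial data, a subsequence of $\delta_n$ tends to a nonzero solution of the Jacobi equation. By Sturm's theorem this solution changes sign in $(-L,L)$. Hence $\delta_n$ has a zero for large $n$, again a contradiction. So $L_0$ exists.

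If both $\gamma_\pm$ have length at least $L_0$, their final portions of that length intersect, and we cut both at the intersection. If one is shorter, we replace it by a particle at rest at the endpoint of the other. In either case we obtain two segments with a common endpoint, and $D-D_p\le4L_0\max|s|$.

### C. Surfaces of negative curvature

Let $K\le-\kappa^2<0$. Such closed surfaces do not embed in $\mathbb R^3$, so this case concerns the intrinsic quantization. In the universal cover, any two points $p,q$ are joined by a unique geodesic. Let $I(q)$ be the integral of $s$ along it, with $p$ fixed and $r=d(p,q)$.

The radial derivative of $I$ is at most $\max|s|$. A unit transverse displacement of $q$ leaves $r$ stationary and moves the geodesic by a normal Jacobi field $Y$ with $Y(0)=0$ and $Y(r)=1$. From $Y''\ge\kappa^2Y$ we get $Y'\ge\kappa Y\ge0$. The transverse derivative is thus bounded by

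$$
\|s\|_{C^1}\int_0^r(Y+Y')\,d\sigma\le\|s\|_{C^1}\,(1+1/\kappa).
$$

Hence $I$ is Lipschitz, with a constant independent of $p$ and $r$.

Lift $\gamma_-$ to a segment from $p$ to $q$. Some lift $q'$ of the endpoint of $\gamma_+$ lies within $\operatorname{diam}\Sigma$ of $q$. Replace $\gamma_-$ by the geodesic from $p$ to $q'$. If its length exceeds $\ell$, remove the excess, at most $\operatorname{diam}\Sigma$, from its beginning. Both the length and the integral of $s$ change by bounded amounts, and the new segment ends where $\gamma_+$ does.

Together with the previous subsection, this shows that if $K$ never vanishes,

$$
0\le D(\ell)-D_p(\ell)\le C\qquad\text{for all }\ell . \tag{20}
$$

For every deformation of such a surface with $\Omega>0$, it follows that

$$
\boxed{\ \lim_{k\to\infty}R^*=1-O(1/\ell)\ } \tag{21}
$$

In the iterated limit, position measurements therefore attain the bound (17), including its constant.

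For $K<0$ the condition $\Omega>0$ excludes only trivial deformations. If $\Omega=0$, then $s$ integrates to zero along every closed geodesic. By Refs. [21,22], $\partial_\lambda g$ is then a Lie derivative of $g$, that is, an infinitesimal relabelling.

### D. Arbitrary evolution times

The limits above keep $\ell$ fixed while $k$ grows. We now show that the equality of scalings found in Ref. [8] survives on every closed surface, at all times. Put $\rho=H^*/(t^2k^4)$, which is bounded by Eq. (4), and assume $\rho>0$. With $\Gamma=\|G\Pi\|$, we have $\frac12\sqrt\rho\,tk^2\le\Gamma\le Ctk^2$.

For real $|X|\le1$, Eq. (7) bounds by $\sqrt{F^*}$ the norm of the Hermitian form $i(\langle Gu|Xv\rangle-\langle u|XGv\rangle)$ on the range of $\Pi$. Allowing complex $X$ costs a factor of two. Take a unit vector $v$ in this range with $\|Gv\|=\Gamma$, and put $f=|Gv|/\Gamma$. Choosing the phase of $X$ so that $\bar uXGv\ge0$, we get

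$$
2\sqrt{F^*}\,\|u\|\ge\Gamma\int|u|\,f-\|Gu\| \tag{22}
$$

for all $u$ in the range of $\Pi$. We seek a slow state $u$ that overlaps well with $f$.

We have $\|f\|=1$, and Eq. (4) gives $\|\nabla f\|\le q:=Ck/\sqrt\rho$, where we may take $q\ge1$. Jensen's inequality then gives $\langle f|e^{\Delta/q^2}f\rangle\ge e^{-1}$. For $\tau\le1$, the heat kernel of $\Sigma$ obeys [23]

$$
c\,\tau^{-1}e^{-Cd(x,y)^2/\tau}\le p_\tau(x,y)\le C\,\tau^{-1}e^{-c\,d(x,y)^2/\tau}.
$$

Consequently $p_\tau\ge c\,(q^2\tau)^{-1}p_{1/q^2}$ whenever $C/q^2\le\tau\le1$. Since $f\ge0$, for such $\tau$ we have

$$
m:=\langle f|e^{\tau\Delta}f\rangle\ge\frac{c}{q^2\tau}.
$$

Let $u_0=e^{\tau\Delta}f$ and $u=\Pi u_0$. The spectral theorem gives $\|u_0\|\le\sqrt m$ and $\|u_0\|_2\le C\sqrt m/\tau$. It follows that $\|u-u_0\|\le C\sqrt m/(\tau k^2)$ and $\|Gu\|\le Ct\sqrt m/\tau$. As $\int u_0f=m$, Eq. (22) becomes

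$$
2\sqrt{F^*}\ge\Gamma\sqrt m-\frac{Ct}{\tau}\ge tk^2\Big(\frac{c\rho}{k\sqrt\tau}-\frac{C}{k^2\tau}\Big).
$$

We choose $1/(k\sqrt\tau)=c'\rho$, with $c'$ a small constant. The condition $\tau\ge C/q^2$ holds because $\rho$ is bounded, and $\tau\le1$ holds if $\rho k\ge1/c'$. We obtain $\sqrt{F^*}\ge c\rho^2tk^2$, that is,

$$
R^*\ge c\,\rho^3\qquad\text{for all }t>0\text{ and }k\ge C/\rho . \tag{23}
$$

Thus, whenever the optimal QFI is of order $E^2t^2$, so is the optimal FI.

This applies in particular to every deformation that changes the area to first order. The mean of $s$ over the unit tangent bundle is $\bar s=\frac12\partial_\lambda\ln\operatorname{Area}\Sigma$. By the local Weyl law [18],

$$
\frac{\operatorname{Tr}\Pi G}{\operatorname{Tr}\Pi}=t\,\frac{\operatorname{Tr}\Pi\mathcal H'}{\operatorname{Tr}\Pi}=-tk^2\,[\bar s+o(1)].
$$

A ground state has $\langle G\rangle=O(t)$, so Eq. (8) gives $\rho\ge\bar s^{\,2}-o(1)$, uniformly in $t$.

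## VI. Examples

### A. The size of a surface

Consider a free particle with $g_\lambda=\lambda^2g_1$. The geometric potentials of Refs. [1,3] both scale as $\lambda^{-2}$, so $G=-2t\mathcal H/\lambda$. If $E_0<E_{\rm top}$ are the extreme eigenvalues in the range of $\Pi$, then

$$
H^*=4t^2(E_{\rm top}-E_0)^2/\lambda^2 ,
$$

and $R^*$ does not depend on $t$. The strain $s=1/\lambda$ is positive, so Eq. (19) gives

$$
R^*\to1\quad\text{as }E\to\infty,\ \text{uniformly in }t,\ \text{on every closed surface.} \tag{24}
$$

Exact saturation, on the other hand, has a topological obstruction. Suppose that some probe has $F=H^*$. Then $H=H^*$, which forces $\psi=(u+v)/\sqrt2$ up to a phase. Here $u>0$ is the ground state and $v$ is a normalized eigenfunction of energy $E_{\rm top}$.

With the optimal constant $\mu$, the vector $(G-\mu)\psi$ is a real multiple of $v-u$. Equality in Eq. (6) then requires $\operatorname{Re}[\bar\psi(v-u)]=0$, that is, $|v|=u$. Writing $v=ue^{iS}$ locally, the real part of the eigenvalue equation gives $|\nabla S|^2=E_{\rm top}-E_0>0$. So $\nabla S$ is a globally defined vector field without zeros. By the Poincaré–Hopf theorem, exact saturation is possible only if $\Sigma$ has Euler characteristic zero.

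### B. The sphere

By the last result, no probe has $F=H^*$ for the radius of a sphere. A simple one comes close, however. Take unit radius and $E_{\rm top}=J(J+1)$ with $J\ge2$ even, and prepare the state that evolves into

$$
\psi=u\,\frac{1+e^{iJ\phi}}{\sqrt2},\qquad u\propto\sin^J\theta,\quad\|u\|=1 .
$$

Both terms are polynomials of degree $J$ in the Cartesian coordinates, so $\psi$ is admissible. The second is a spherical harmonic of degree $J$, whereas $-\Delta u=(E_{\rm top}-J^2/\sin^2\theta)\,u$. Inserting this in Eq. (5) and integrating over $\phi$, we find

$$
\frac F{H^*}=\frac{J^4}{E_{\rm top}^2}\int\frac{u^2}{\sin^4\theta}
=\frac J{J+1}\cdot\frac{4J^2-1}{4J^2-4}>\frac J{J+1}. \tag{25}
$$

Already for $J=2$, position extracts $5/6$ of the best QFI available at that energy, at any prescribed time.

We now turn to an arbitrary deformation of the unit sphere, with $A_{\lambda_0}=0$ and $V_{\lambda_0}$ constant. Here the restriction on the order of limits can be removed by an elementary form of Weinstein's averaging [24].

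Let $\Pi_j$ project on the harmonics of degree $j$, with energy $E_j$. The commutator $[\mathcal H,\mathcal H']$ has order at most three, so $\|\Pi_i\mathcal H'\Pi_j\|\le C(1+j)^3/|E_i-E_j|$ for $i\ne j$. Since $|E_i-E_j|\ge|i-j|(1+j)$, performing the time integral in Eq. (3) gives

$$
\|\Pi_iG_t\Pi_j\|\le\frac{2\|\Pi_i\mathcal H'\Pi_j\|}{|E_i-E_j|}\le\frac{C(1+j)}{(i-j)^2}.
$$

With $\overline{\mathcal H'}=\sum_j\Pi_j\mathcal H'\Pi_j$, Schur's test then yields

$$
\|(G_t-t\,\overline{\mathcal H'})\Pi\|\le Ck\qquad\text{for all }t . \tag{26}
$$

For $t_0=\ell/2k$, the operators $G_t/(tk^2)$ and $G_{t_0}/(t_0k^2)$ therefore differ on the range of $\Pi$ by at most $C(1/kt+1/\ell)$. We combine this with Eqs. (9), (15) and (18), and then let $\ell\to\infty$ using Eqs. (16) and (20). Whenever $k\to\infty$ and $kt\to\infty$, in particular at any fixed time, we obtain

$$
\boxed{\ \lim\frac{\hbar^2F^*}{E^2t^2}=\lim\frac{\hbar^2H^*}{E^2t^2}=4\Omega^2\ } \tag{27}
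$$

On the sphere, $s_\pm$ are the extreme averages of the strain over great circles.

As an application, let the radius be $1+\lambda f(\theta,\phi)$ with $\lambda_0=0$, where $f$ is a real spherical harmonic of degree $n\ge2$. Then $s=f$, and $\partial_\lambda K=(n-1)(n+2)f$, so $\lambda$ measures one multipole of the Gaussian curvature. By the Funk–Hecke formula, the average of $f$ over the great circle with pole $\nu$ is $P_n(0)f(\nu)$, where $P_n$ is the Legendre polynomial. Hence

$$
\Omega=|P_n(0)|\,(\max f-\min f).
$$

For the quadrupole $f=P_2(\cos\theta)$, both optima are asymptotic to $9E^2t^2/(4\hbar^2)$. For odd $n$ and no external fields, $\mathcal H'$ anticommutes with parity, so $\overline{\mathcal H'}=0$. Equation (26) then gives $H^*\le Ck^2$ at all times: information on odd multipoles does not accumulate.

### C. The cylinder

Let the axial coordinate $z$ have period $2\pi$, so that the surface is closed and flat. For the radius $\lambda$, we have $G=-2t(J_z^2-\frac14)/\lambda^3$, where $J_z=-i\partial_\theta$. Let $m$ be the largest admissible angular momentum. The probe proportional to $1+e^{im\theta}$, considered in Ref. [8], produces the angular density $[1+\cos(m\theta-m^2t/\lambda^2)]/2\pi$. Its FI is

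$$
F=4t^2m^4/\lambda^6=H^* .
$$

For this probe, position is exactly optimal at every time.

The same surface shows that Eq. (19) is sharp. Give a unit cylinder a bulge and a neck, by taking the radius $1+\lambda f(z)$ with $\lambda_0=0$ and $f(z)=b(z)-b(z-\pi)$. Here $b$ is smooth, $0\le b\le b(0)=1$, and $b$ is supported in $|z|<\delta<\pi/4$ modulo $2\pi$. The strain is $f(z)v_\theta^2$, with $v_\theta$ the angular component of the unit tangent vector. The circles $z=0$ and $z=\pi$ give $D=2\ell$.

Every point $x$ is at axial distance at least $\pi/2$ from one of these circles, say the neck. A geodesic ending at $x$ advances uniformly in $z$. Each passage through the neck has axial length at most $2\delta$, and is followed by an axial stretch of at least $\pi/2-\delta$ outside it. The fraction of the path spent in the neck is thus at most $\epsilon=2\delta/(\pi/2-\delta)$.

Hence $W_-(x)\ge-\epsilon\ell$, while $W_+(x)\le\ell$. Points far from the bulge are treated symmetrically. We conclude that $D_p\le(1+\epsilon)\ell$, and

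$$
\lim_{k\to\infty}R^*\le\frac{(1+\epsilon)^2}4\qquad\text{for every }\ell . \tag{28}
$$

Since $\epsilon$ can be arbitrarily small, the constant $1/4$ cannot be improved, and the curvature hypothesis in Eq. (21) cannot be dropped.

## VII. Conclusions

We have determined the best high-energy precision with which a quantum particle can sense any smooth deformation of any closed surface, both with arbitrary measurements and with position measurements. The two optima differ only because position requires the interfering paths to meet. This costs at most a factor of four in Fisher information, and a flat surface can come arbitrarily close to that loss. Curvature of either sign removes the loss for long paths.

The near-optimality found in Ref. [8] is thereby strengthened to asymptotic optimality, with the exact constant, for the size of every closed surface and for every deformation of the sphere with $\Omega>0$. Neither result requires short evolution times.

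Our results concern local estimation, with probes tuned to the working point and detectors that resolve the fringes. For general deformations of general surfaces, the exact constants are established when the energy grows before the path length. At fixed time we have proved the bounds (17) and (23), and the exact constants remain open. We also do not know whether the deficit of order $1/J$ in Eq. (25) is the smallest possible.
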